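# Clifford-deformed surface codes with optimal overhead scaling for biased noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum memory needs fewer qubits when its noise is biased, and we ask how large this saving can be. If bit flips occur with probability $p_Z^\omega$, the best XZZX toric codes reach an effective distance $D>2\omega$ with $D^2/2\omega$ qubits. Here we show that single-qubit Clifford gates, applied to the ordinary planar surface code, reduce this number to $O\big(D^2/\omega^2+\omega(D/\omega)^{\log_37}\big)$. For $D\ge\omega^{5.4}$ the size is $O(D^2/\omega^2)$, which is optimal up to a constant factor among all stabilizer codes with local checks in two dimensions. The deformation is explicit, and a polynomial-time decoder corrects every error of effective weight below $D/12$. The constants in this construction are large, so we also treat moderate bias. Under independent $X$ and $Z$ noise, toric codes with YZZY checks improve the coefficient $1/2\omega$ for every $\omega>1$. At $\omega=3$, twelve qubits suffice for effective distance nine.

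## I. Introduction

In some qubits, such as stabilized cat qubits [1], phase flips are far more frequent than bit flips. The surface code can be adapted to this asymmetry by changing the Pauli basis of each qubit, which leaves the supports of the checks unchanged. The XY code [2] and the XZZX code [3] are the best-known examples of such Clifford deformations [4].

Xu *et al.* [5] measured the resulting saving by the effective distance, in which a phase flip counts as $1$ and a bit flip counts as $\omega=\log p_X/\log p_Z$. They optimized the periodic boundary conditions of XZZX generalized toric codes (GTCs) [6] with one logical qubit. For a target effective distance $D$, they found the tight bound

$$
n\ \ge\ \begin{cases}D,& D\le2\omega,\\ D^2/2\omega,& D>2\omega.\end{cases}\tag{1}
$$

The bias therefore saves a factor of order $\omega$ in this family. Known limits on local codes [7] leave room for a factor of order $\omega^2$.

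Many other tailored codes have been studied. Random and periodic deformations can outperform the XZZX code in simulations [4], and deformations have recently been optimized by computer search [8]. The XY code has a large distance against pure dephasing, but a few bit flips give it short logical operators [9]. The domain wall color code uses stripes of different Pauli bases [10]. Romanesco codes have large pure-dephasing distances, and their finite-bias distances have been estimated numerically [11]. General criteria are known for a 50% threshold at infinite bias [12]. None of these works establishes a better scaling with $\omega$ than Eq. (1). Codes with long-range checks can have linear distance even without bias [13], but they give up the layout of the surface code.

In this work, we show that the surface code itself attains the full factor of order $\omega^2$ at large distance. Our deformation is a hierarchical pattern that uses all three Pauli bases. It embeds a planar network of parity constraints in the lattice, and violating a constraint costs effective weight $\omega$. We take the network from the concatenated Steane code [14], whose distance grows faster than the square root of its length. This rapid growth makes the area spent on suppressing phase flips negligible at large scales.

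We also give an efficient decoder for these codes. Finally, we show that Eq. (1) can be beaten at moderate bias by a much simpler change: exchange $X$ and $Y$ on every qubit of a GTC and choose new boundary conditions.

## II. Results

**Effective distance and Clifford deformations**

We use the two noise models of Ref. [5], with a real bias parameter $\omega\ge1$. A Pauli error $\sigma$ occurs on each qubit with probability $p_Z^{\mathrm{wt}'(\sigma)}$, where $\mathrm{wt}'(Z)=1$ and $\mathrm{wt}'(X)=\omega$. The *independent* model has $\mathrm{wt}'(Y)=\omega+1$, and the *correlated* model has $\mathrm{wt}'(Y)=\omega$. We call both $X$ and $Y$ errors *bit flips*. Effective weights add over qubits. The effective distance $d'$ is the least effective weight of a nontrivial logical operator. Syndrome measurements are perfect throughout.

A Clifford deformation conjugates the checks by a product of single-qubit Clifford gates. We describe an operator on qubit $q$ by its exponents $(x_q,z_q)\in\mathbb F_2^2$ in the undeformed code. The deformation decides which of the three nonzero values is the physical $Z$ error. Equivalently, it selects one of the linear forms $x_q$, $z_q$, $x_q+z_q$, and the physical error is a bit flip exactly when this form equals $1$. We say that the qubit *guards* that form. Each qubit can be made to guard any one of the three.

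**Hierarchically deformed surface codes**

Our main result is the following.

**Result 1.** *For every $\omega\ge1$ and every integer $j\ge0$, there is an explicit Clifford deformation of a rectangular rotated surface code such that, in both noise models,*

$$
d'\ge2\omega\,3^j,\qquad n\le11\left(9\sqrt{\omega\,7^j}+35\cdot3^j\right)^2.\tag{2}
$$

*A decoder running in time polynomial in $n$ corrects every error of effective weight less than $\omega3^j/6$.*

Given a target $D\ge\omega$, we take the least $j$ with $2\omega3^j\ge D$. With $\gamma=\log_37\approx1.771$, this gives

$$
n=O\!\left(\frac{D^2}{\omega^2}+\omega\Big(\frac D\omega\Big)^{\gamma}\right),\tag{3}
$$

where the implied constant is absolute. The ratio of Eq. (3) to $D^2/2\omega$ is $O\big(1/\omega+(\omega/D)^{2-\gamma}\big)$. It tends to zero whenever both $\omega$ and $D/\omega$ grow.

The proof is in Methods, and we outline it here. A logical operator assigns three bits to each lattice edge, one for each of three *colors*, and these bits sum to zero. We build three components from this fact.

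1. A *wire* is a lattice path that carries the bit of one color. Its qubits are deformed so that the bit can change only at a bit flip.
2. A *junction* is the common starting point of three wires of different colors. Their bits must sum to zero.
3. A *hub* joins many wires of one color. Each wire that disagrees with the majority costs effective weight at least $\omega$.

We connect $7^j$ junctions like the qubits of a Steane code concatenated $j$ times, with the hubs in the role of its checks. This network is planar, since the concatenated Steane code is a color code with large faces [15]. Four copies of it connect the four sides of the surface code. Every nontrivial logical operator then violates at least $2\cdot3^j$ of the network's constraints.

Each hub must be at least $\omega$ qubits long to resist phase flips, which costs a total area $O(\omega7^j)$. The wires are one qubit wide at any bias, and routing them costs an area $O(9^j)$. These are the two terms of Eq. (3).

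**Optimality of the resource scaling**

Bravyi, Poulin and Terhal [7] proved that an $[[n,k,d]]$ stabilizer code with bounded-range checks on a two-dimensional lattice obeys $kd^2\le Cn$. The constant $C$ depends only on the range. Since $d'\le(\omega+1)d\le2\omega d$, every such code with $d'\ge D$ satisfies

$$
n\ge\frac{kD^2}{4C\omega^2}.\tag{4}
$$

The first term in Eq. (3) dominates for $D\ge\omega^{5.4}$, because $1+1/(2-\gamma)<5.4$. In this regime the optimal number of physical qubits per logical qubit is therefore $\Theta(D^2/\omega^2)$. Separate surface-code patches, with checks of weight at most four, attain it.

The deformation need not depend on the bias. We show in Methods that the $L\times L$ rotated surface code has a single deformation for which

$$
c\,\omega L\le d'\le(\omega+1)L\qquad\text{for all }1\le\omega\le L^{2-\gamma},\tag{5}
$$

with an absolute constant $c>0$. Up to a constant factor, this is the effective distance the code would have if phase flips were as rare as bit flips. An XZZX GTC with one logical qubit and $L^2$ physical qubits has $d'\le\sqrt{2\omega}\,L$.

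**YZZY toric codes for moderate bias**

A GTC has qubits on $\mathbb Z^2/\Lambda$, where $\Lambda$ is spanned by two vectors $\vec L_1,\vec L_2$. Its checks are

$$
S_p=X_p\,Z_{p+(1,0)}\,Z_{p+(0,1)}\,X_{p+(1,1)}.
$$

Call a vector even or odd according to the sum of its coordinates. The code has $n=|\vec L_1\times\vec L_2|$ qubits, and it encodes one logical qubit when $\Lambda$ contains an odd vector [5,6]. We obtain the *YZZY code* by replacing every $X$ in the checks by $Y$.

**Result 2.** *In the independent model, for each fixed $\omega>1$, YZZY codes with one logical qubit reach $d'\ge D$ with*

$$
n\le\left(1-\frac{\omega-1}{(\omega+1)^2}\right)\frac{D^2}{2\omega}+O(D).\tag{6}
$$

*At $\omega=3$, the YZZY code with $\vec L_1=(4,0)$ and $\vec L_2=(0,3)$ has $n=12$ and $d'=9$.*

The exchange makes diagonal strings of bit flips more expensive, and horizontal or vertical ones less expensive. New boundary conditions turn this trade into a net gain, as we prove in Methods.

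## III. Discussion

**Why Hadamard gates are not enough**

Suppose that the planar code is deformed only by Hadamard gates. On each qubit, the undeformed $X$ and $Z$ then have effective weights $1$ and $\omega$ in some order. Logical $Z$ operators include the left-to-right paths of a graph whose edges are the qubits. Logical $X$ operators include the cuts separating its left and right sides.

The length–width inequality [16] states that the shortest path length times the smallest cut width is at most the sum, over edges, of length times width. It gives $d'^2\le\omega n$. Result 1 must therefore use qubits that guard $x_q+z_q$.

**Logical error rate**

The effective distance controls the failure probability at fixed $p_Z$, uniformly in $\omega$, by the usual cluster argument [17]. Suppose that minimum-effective-weight decoding fails. The residual operator then has a connected component, on $w$ qubits say, that is a nontrivial logical operator. By minimality, the error has effective weight at least $\max(w,d')/2$ on these qubits.

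Each qubit shares checks with at most eight others. There are thus at most $n(8e)^w$ connected sets of size $w$, each with $4^w$ error patterns. For $32e\sqrt{p_Z}\le1/2$, summing over $w$ gives

$$
p_L\le4n\big(32e\sqrt{p_Z}\big)^{d'}.
$$

This bound is for the minimum-weight decoder. We have not proved a threshold for the efficient decoder of Result 1.

**Practical applications**

Result 1 is a statement about scaling, and we have not optimized its constants. For large $j$, Eq. (2) gives about $3400\,D^2/\omega^2$ qubits at $D=2\omega3^j$. This falls below Eq. (1) only for $\omega$ above roughly $7\times10^3$, far beyond experimental values.

Result 2 applies at realistic bias. Its asymptotic saving is largest at $\omega=3$, where it is $12.5\%$, and this is the value estimated for cat qubits in Ref. [5]. At this bias, Eq. (1) requires at least 14 qubits for $d'=9$, and the example in Ref. [5] uses 17. The YZZY code uses 12. This gain relies on $p_Y<p_X$ and disappears in the correlated model.

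**Outlook**

We do not know whether the second term of Eq. (3) is necessary for surface codes. A planar network with a better distance exponent would reduce it. Other open problems are to find hierarchical patterns that help at small $\omega$, to decode efficiently up to half the effective distance, and to analyze both code families under circuit-level noise.

## IV. Methods

All bits are added modulo two, and phases of Pauli operators are ignored.

**Logical operators as face potentials**

Place qubits at the integer points of $[1,L_x]\times[1,L_y]$. A *face* is a unit square with at least one qubit as a corner. It is even or odd according to its lower-left corner. An *edge* is a unit lattice segment with at least one qubit as an endpoint, so some edges stick out of the patch.

In the undeformed code, even faces with four qubits carry $X$ checks, and odd faces with four qubits carry $Z$ checks. Among faces with two qubits, the even ones on the top and bottom carry $X$ checks. The odd ones on the left and right carry $Z$ checks.

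We use the standard spin description of this code [18]. If $P$ commutes with all checks, there is a *potential* $s$, assigning a bit to each face, such that

$$
x_q=\sum_{\text{even faces }f\ni q}s(f),\qquad z_q=\sum_{\text{odd faces }f\ni q}s(f).\tag{7}
$$

To see this, regard each qubit as a link between its two even faces. The bounded regions of this plane graph correspond to the weight-four $Z$ checks. Hence $x$ sums to zero around every cycle and is the difference of a potential. The same argument applies to $z$.

The weight-two checks force $s$ to take a single value $s_{\rm L}$ on the even faces along the left side, and a single value $s_{\rm R}$ on those along the right side. Likewise, it takes values $s_{\rm T}$ and $s_{\rm B}$ on the odd faces along the top and bottom.

Call these side values *trivial* if $s_{\rm L}=s_{\rm R}$ and $s_{\rm T}=s_{\rm B}$. In that case we can add one constant on the even faces and another on the odd faces so that $s$ vanishes on every face without a check. Equation (7) then expresses $P$ as a product of checks. Every nontrivial logical operator therefore has nontrivial side values.

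**Wires, junctions and hubs**

Every edge $e$ borders one even and one odd face. Let $\sigma_1(e)$ and $\sigma_2(e)$ be the respective values of $s$, and let $\sigma_3(e)=\sigma_1(e)+\sigma_2(e)$. The subscript is the color.

Suppose that two edges $e,e'$ meet at a qubit $q$. Their even faces either coincide or are the two even faces at $q$, and the same holds for their odd faces. By Eq. (7), $\sigma_c(e)+\sigma_c(e')$ is therefore a fixed linear form in $(x_q,z_q)$, possibly zero. If the edges are collinear, this form is $x_q$, $z_q$ or $x_q+z_q$ for $c=1,2,3$, respectively.

Consider a path $\pi$ of color $c$, with successive edges $e_0,\dots,e_r$. It *occupies* the qubits at which successive edges meet. For any Pauli operator $E$, let $\pi(E)$ be the sum of the corresponding linear forms evaluated on $E$. This is additive in $E$. If $P$ commutes with the checks, the sum telescopes:

$$
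\pi(P)=\sigma_c(e_0)+\sigma_c(e_r).\tag{8}
$$

**Definition 1 (wire).** A wire is a colored path that occupies distinct qubits, each of which guards its linear form whenever that form is nonzero.

For a wire, $\pi(E)=1$ implies that $E$ has a bit flip on the wire.

**Definition 2 (junction).** A junction is a triple of edges $(e_1,e_2,e_3)$ such that $e_1$ borders the even face of $e_3$ and $e_2$ borders the odd face of $e_3$. A wire of color $c$ starts with the edge $e_c$.

Every potential satisfies

$$
\sigma_1(e_1)+\sigma_2(e_2)+\sigma_3(e_3)=0.\tag{9}
$$

**Definition 3 (hub).** A hub of color $c$ is a rectangle of qubits formed by $w$ parallel *lanes* and $h\ge\omega+w/2$ perpendicular *rungs*. All of its qubits guard the form for collinear edges of color $c$. Each lane has one *port*, which is one of the two edges continuing it out of the rectangle.

A hub of color 3 is a patch of the XY code [2]. For each rung $i$ of a hub $H$, fix an edge $o_i$ that continues the rung out of the rectangle. Let $\pi_{ik}$ be the path, in the color of the hub, that starts at port $k$, follows lane $k$, turns onto rung $i$, and ends with $o_i$. Define

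$$
t_i(E)=\big(\pi_{i1}(E),\dots,\pi_{iw}(E)\big)\in\mathbb F_2^w,\qquad \|t\|=\min(|t|,\,w-|t|),
$$

where $|t|$ is the Hamming weight. The function $\|\cdot\|$ obeys the triangle inequality. We claim that every $E$ satisfies

$$
\min_i\|t_i(E)\|\le\frac{\mathrm{wt}'(E|_H)}\omega,\qquad
\frac1h\sum_i\|t_i(E)\|\le\frac{2\,\mathrm{wt}'(E|_H)}\omega.\tag{10}
$$

Let $E$ have $f$ bit flips and $g$ phase flips in $H$, so that $\mathrm{wt}'(E|_H)/\omega\ge f+g/\omega$. Call a rung clean if it has no bit flip, and let $g_i$ count the phase flips on rung $i$.

The path $\pi_{ik}$ is straight except at one qubit. On a clean rung, $\pi_{ik}(E)=1$ therefore requires a bit flip on lane $k$ or a phase flip at the turning qubit. Hence $\|t_i\|\le f+g_i$ for clean rungs, while $\|t_i\|\le w/2$ for all rungs.

If $f\ge w/2$, the first inequality in Eq. (10) is immediate. Otherwise at least $h-f\ge\omega$ rungs are clean, and one of them has $g_i\le g/\omega$. The second inequality follows from

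$$
\sum_i\|t_i\|\le\frac{fw}2+hf+g\le2h\Big(f+\frac g\omega\Big).
$$

**Layout of the network**

All wires and hubs below occupy pairwise disjoint sets of qubits, so their requirements on the deformation are compatible. Qubits with no requirement are left undeformed. Each port is the last edge of exactly one wire, which has the color of the hub. Write $m=3^j$.

**Definition 4 (block).** A block of level $j$ is a rectangle containing $7^j$ junctions, their wires, and some hubs. Exactly $m$ wires of each color leave through the top, and all other wires end at its hubs. Read from left to right, the outgoing wires form three groups, one per color, called *bundles*. We require the following property.

(∗) Assign any bits to the hubs, and assign bits $r_1,r_2,r_3$ with $r_1+r_2+r_3=1$ to the bundles. Give each wire the bit of its hub or bundle. Then at least $m$ junctions have wire bits that sum to $1$.

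We call a size $(a,b)$ *available* at level $j$ if every lattice rectangle of width $a$ and height $b$ can hold such a block, for each of the six orders of the colors.

*Level zero.* Every size $(4,b)$ with $b\ge3$ is available. Take the vertical edges in columns 1, 2 and 3, either between rows 1 and 2 or between rows 2 and 3. With the middle edge as $e_3$, they form a junction. The two choices place its even face on opposite sides.

Running all three wires straight up gives the orders 132 and 231. Alternatively, run wire 3 down to the lower endpoint of $e_3$, right to column 4, and then up. This gives 123 and 213. The mirror construction in columns 2, 3 and 4 gives 312 and 321. Property (∗) is immediate.

*Growth.* If $(a,b)$ is available at level $j$ and $b\ge\omega+2m$, then

$$
(7a+19m,\ b+7m)\tag{11}
$$

is available at level $j+1$.

To build this block, we use seven level-$j$ blocks $\mathcal B_v$, labeled by the nonzero $v\in\mathbb F_2^3$. We add three hubs $H_1,H_2,H_3$, one per color, each with $4m$ vertical lanes and $b$ rungs. We also add seven *bypasses*, each made of $m$ vertical wire segments of height $b$. These items are placed side by side as in Table I.

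**Table I.** Items in a block, from left to right. Each numbered position stands for $m$ wires or lanes.

| Positions | Item | Colors |
|---|---|---|
| 1 | bypass | 2 |
| 2–4 | $\mathcal B_{100}$ | 2, 3, 1 |
| 5–8 | $H_1$ | all 1 |
| 9–11 | $\mathcal B_{110}$ | 1, 3, 2 |
| 12 | bypass | 2 |
| 13–15 | $\mathcal B_{010}$ | 3, 1, 2 |
| 16–19 | $H_2$ | all 2 |
| 20 | bypass | 1 |
| 21–23 | $\mathcal B_{111}$ | 1, 2, 3 |
| 24 | bypass | 3 |
| 25–27 | $\mathcal B_{011}$ | 2, 1, 3 |
| 28–31 | $H_3$ | all 3 |
| 32–34 | $\mathcal B_{001}$ | 3, 1, 2 |
| 35 | bypass | 3 |
| 36–38 | $\mathcal B_{101}$ | 3, 2, 1 |
| 39 | bypass | 1 |
| 40 | bypass | 2 |

Above the row of items, join the positions

$$
\begin{gathered}
(1,2),\ (4,5),\ (8,9),\ (11,12),\ (15,16),\ (18,25),\ (19,22),\\
(20,21),\ (23,24),\ (27,28),\ (31,32),\ (35,36),\ (38,39).
\end{gathered}
$$

Below it, join

$$
(1,40),\ (6,39),\ (7,20),\ (12,17),\ (24,29),\ (30,35).
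$$

Each pair is joined by $m$ nested arcs. No two pairs in either list interleave. The pairs are nested at most three deep above and four deep below.

Draw each arc as two vertical segments and one horizontal segment, placing the horizontal segment one row beyond all arcs nested inside it. The arcs are then disjoint and fit into $3m$ rows above and $4m$ rows below. Hubs and bypasses add $12m+7m$ columns, which gives Eq. (11).

The positions $3,10,13$ (color 3), $14,26,33$ (color 1) and $34,37,40$ (color 2) lie under no upper arc. Their wires run straight up and form the three new bundles.

Following the listed pairs shows that bundle $c$ of $\mathcal B_v$ ends at $H_c$ if $v_c=1$, and joins the new outgoing bundle $c$ if $v_c=0$. This is the incidence pattern of the Steane code.

To verify (∗), let $\eta_c$ be the bit of $H_c$. The bundle bits of $\mathcal B_v$ sum to

$$
\sum_c\big[r_c+v_c(r_c+\eta_c)\big]=1+v\cdot(r+\eta).
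$$

A linear form on $\mathbb F_2^3$ vanishes on at least three nonzero vectors. At least three sub-blocks therefore contribute $m$ junctions each, as required. Permuting the colors throughout gives the other five orders.

*Turning.* If $(a,b)$ is available at level $j$, then so is $(b+3m,\,a)$. Add $3m$ rows on top and turn the outgoing wires to the right, with the rightmost wire in the lowest row. Then exchange the two lattice coordinates. This reflection preserves face parity, and hence preserves Definitions 1–3.

*Connection to the sides.* Take four level-$j$ blocks of size $(a,b)$, with $b\ge\omega+2m$, and one hub of color 3 with $4m$ lanes and $b$ rungs. Arrange them as in Table II.

**Table II.** Items in the complete patch.

| Positions | 1 | 2–4 | 5 | 6–8 | 9–12 | 13–15 | 16 | 17–19 | 20 |
|---|---|---|---|---|---|---|---|---|---|
| Item | bypass | block | bypass | block | hub | block | bypass | block | bypass |
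| Colors | 2 | 2, 1, 3 | 3 | 1, 2, 3 | all 3 | 3, 2, 1 | 3 | 3, 1, 2 | 2 |

Join $(1,2)$, $(4,5)$, $(8,9)$, $(12,13)$, $(16,17)$ and $(19,20)$ in $m$ rows above. Join $(5,10)$ and $(11,16)$ in $m$ rows below. Run positions 1 and 20 down to the bottom side, and positions 7 and 14 up to the top side. In $2m$ further rows above, turn positions 3 and 6 to the left side, and positions 15 and 18 to the right side. The patch has dimensions

$$
L_x=4a+8m,\qquad L_y=b+4m.\tag{12}
$$

A wire that reaches a side ends with an edge sticking out of the patch. Only color 1 reaches the left and right, and only color 2 reaches the top and bottom. The value of $\sigma_c$ on this last edge is therefore the corresponding side value.

Call the hubs and the four sides *terminals*. For an assignment $\xi$ of bits to the terminals, define a vector $\delta\xi$ indexed by the junctions. Its entry at a junction is the sum of $\xi$ over the three terminals that its wires reach.

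Each of the four blocks is attached to the last hub. Their other terminals are $({\rm L,B})$, $({\rm L,T})$, $({\rm R,T})$ and $({\rm R,B})$, respectively. If the side values of $\xi$ are nontrivial, exactly two blocks have bundle bits that sum to $1$. Property (∗) gives

$$
|\delta\xi|\ge2m\quad\text{whenever }\xi\text{ has nontrivial side values.}\tag{13}
$$

**Effective distance of the hierarchical codes**

Choose one rung $i_H$ in each hub $H$. Extend the wire ending at port $k$ of $H$ by the path $\pi_{i_Hk}$. For a Pauli operator $E$, define a vector $y(E)$ indexed by the junctions. Its entry at a junction is the sum of $\pi(E)$ over the three extended wires that start there.

Suppose that $P$ commutes with the checks. Let $\xi_P$ assign to each side the side value of a potential of $P$, and to each hub $H$ of color $c$ the value $\sigma_c(o_{i_H})$. Equations (8) and (9) give

$$
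y(P)=\delta\xi_P.\tag{14}
$$

For arbitrary $E$, let $\mu_E$ be zero on the sides and equal to a majority bit of $t_{i_H}(E)$ on each hub $H$. A nonzero entry of $y(E)+\delta\mu_E$ has one of two causes. Either a wire of that junction contains a bit flip, or it ends at a port whose entry in $t_{i_H}(E)$ differs from the majority bit. Every wire and every port belongs to exactly one junction. Hence

$$
|y(E)+\delta\mu_E|\le\frac{\mathrm{wt}'(E|_{\rm wires})}\omega+\sum_H\|t_{i_H}(E)\|.\tag{15}
$$

Now let $P$ be a nontrivial logical operator, and choose each $i_H$ to minimize $\|t_i(P)\|$. The assignment $\xi_P+\mu_P$ has nontrivial side values. Since wires and hubs are disjoint, Eqs. (10) and (13)–(15) give

$$
2m\le|\delta(\xi_P+\mu_P)|\le\frac{\mathrm{wt}'(P)}\omega.
$$

This proves $d'\ge2\omega3^j$.

**Counting the qubits**

Let $j_0\ge0$ be the least integer with $7^{j_0}\ge\omega$, and put $R_j=\sqrt{\omega7^j}$. Start from $(a_0,b_0)=(4,\lceil\omega\rceil+2)$ and apply the growth step up to level $j_0$. For $j\le j_0$, Eq. (11) gives

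$$
a_j=\frac{35\cdot7^j-19\cdot3^j}4,\qquad b_j=\lceil\omega\rceil+\frac{7\cdot3^j-3}2.
$$

The condition $b_j\ge\omega+2\cdot3^j$ holds throughout. If $j<j_0$, then $3^j<\omega$, and Eq. (12) gives $L_x\le35\cdot7^j$ and $L_y\le8.5\,\omega$. Thus $n\le298R_j^2$, which implies Eq. (2) in this case.

From level $j_0$ onward, apply the turning step before each growth step. The sizes then obey

$$
a_{j+1}=7b_j+40\cdot3^j,\qquad b_{j+1}=a_j+7\cdot3^j.\tag{16}
$$

Both $a_j$ and $b_j$ are at least $\omega+2\cdot3^j$ at $j=j_0$, because $a_{j_0}\ge4\cdot7^{j_0}$. Equation (16) preserves these two inequalities, so every step is allowed.

For all $j\ge j_0$, we have

$$
a_j\le9\sqrt7\,R_j+86\cdot3^j,\qquad b_j\le9R_j+31\cdot3^j.
$$

At $j_0$ this follows from $\omega\le7^{j_0}<7\omega$. The induction step uses $R_{j+1}=\sqrt7R_j$, together with $7\cdot31+40\le3\cdot86$ and $86+7=3\cdot31$. Equation (12) now gives

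$$
L_x\le96R_j+352\cdot3^j,\qquad L_y\le9R_j+35\cdot3^j.\tag{17}
$$

The first bound is at most eleven times the second, which proves Eq. (2).

To prove Eq. (5) for $L\ge448$, take the largest $j$ with $448\cdot3^j\le L$. Build the network for the bias $\omega_0=(9/7)^j$, so that $R_j=3^j$ and $j\ge j_0$. By Eq. (17) it fits in the $L\times L$ patch, and we prolong its outer wires straight to the sides.

The same network satisfies Definition 3 for every $\omega\le\omega_0$, and $d'$ is nondecreasing in $\omega$. Hence $d'\ge2\cdot3^j\min(\omega,\omega_0)$. The lower bound in Eq. (5) follows because $L<1344\cdot3^j$ and $\omega_0=(3^j)^{2-\gamma}$. For $L<448$, the bias in Eq. (5) is bounded and $d'\ge L$ suffices. The upper bound holds because the code has a logical operator on $L$ qubits.

**Decoder**

Let $E$ be the unknown error. The decoder takes four steps.

1. Find any Pauli operator $F$ with the observed syndrome, by Gaussian elimination.
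2. In each hub $H$, choose a rung $i_H$ that minimizes $\sum_i\|t_{i_H}(F)+t_i(F)\|$.
3. With these rungs, find a terminal assignment $\xi$ that minimizes $|y(F)+\delta\xi|$.
4. Return $FQ$, where $Q$ commutes with the checks and has a potential with the side values of $\xi$.

The operator $Q$ can be taken to be the identity, a column of undeformed $X$ operators, a row of undeformed $Z$ operators, or their product.

Step 3 is the usual dynamic program for a concatenated code [19]. For each block and each of the eight values of its bundle bits, store the least number of mismatched junctions. This table is computed from the seven sub-block tables by trying the eight values of the three hub bits. At the top level there are $2^5$ cases to try. All four steps take polynomial time.

To prove correctness, put $P=EF$, which commutes with the checks. By Eq. (8), all entries of $t_i(P)+t_{i'}(P)$ are equal. Therefore

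$$
\|t_i(F)+t_{i'}(F)\|=\|t_i(E)+t_{i'}(E)\|,
$$

and step 2 minimizes the same sum for the true error.

Let $\bar t$ be the average of $\|t_i(E)\|$ over the rungs of a hub. The average of $\|t_i(E)+t_{i'}(E)\|$ over all pairs is at most $2\bar t$. By the choice of $i_H$, so is its average over $i$ with $i'=i_H$. The triangle inequality and Eq. (10) then give

$$
\|t_{i_H}(E)\|\le3\bar t\le\frac{6\,\mathrm{wt}'(E|_H)}\omega.
$$

Set $\xi^*=\xi_P+\mu_E$. If $\mathrm{wt}'(E)<\omega m/6$, Eqs. (14) and (15) give

$$
|y(F)+\delta\xi^*|=|y(E)+\delta\mu_E|<m.
$$

The minimizer $\xi$ does at least as well, so $|\delta(\xi+\xi^*)|<2m$. By Eq. (13), the side values of $\xi+\xi^*$ are trivial. They are the side values of a potential of $PQ$, so $EFQ$ is a stabilizer. This completes the proof of Result 1.

**Effective distance of the YZZY codes**

Describe an operator by its exponents $(x,z)$ in the XZZX code. Let $N_x$, $N_z$ and $N_+$ count the qubits with $x=1$, $z=1$ and $x+z=1$, respectively. After $X$ and $Y$ are exchanged, the independent model gives

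$$
\mathrm{wt}'=\omega N_x+N_+\ \ge\ (\omega-1)N_x+N_z.\tag{18}
$$

Assume that $\Lambda$ contains an odd vector, and let $\Lambda_0$ be its even sublattice. For $v=(v_1,v_2)$, write $\alpha(v)=(v_2-v_1)/2$ and $\beta(v)=(v_1+v_2)/2$. We first show that every nontrivial logical operator falls into one of two cases.

**(a)** Some odd $v\in\Lambda$ satisfies $N_x\ge2|\alpha(v)|$ and $N_z\ge2|\beta(v)|$. By Eq. (18),

$$
\mathrm{wt}'\ge2\max\big\{\omega|\alpha(v)|,\ (\omega-1)|\alpha(v)|+|\beta(v)|\big\}.\tag{19}
$$

**(b)** Some $v,v'\in\Lambda_0\setminus2\Lambda$ satisfy

$$
N_x\ge\max\{|\alpha(v)|,|\alpha(v')|\},\qquad N_+\ge\max\{|v_2|,|v'_1|\}.\tag{20}
$$

We need a fact about domain walls on a torus. Let $\Gamma'$ be a finite-index sublattice of $\Gamma=\mathbb Zg_1+\mathbb Zg_2$. Suppose that $f:\Gamma\to\mathbb F_2$ obeys $f(p+u)=f(p)+\phi(u)$ for a nonzero homomorphism $\phi:\Gamma'\to\mathbb F_2$. Then there is a vector $k_1g_1+k_2g_2\in\ker\phi\setminus2\Gamma'$ with the following property. Modulo $\Gamma'$, the function $f$ changes across at least $|k_2|$ bonds of direction $g_1$ and at least $|k_1|$ bonds of direction $g_2$.

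Indeed, the duals of the bonds where $f$ changes split into closed walks on $\mathbb R^2/\Gamma'$. Orient these walks and take their total displacement as the vector. The bond counts follow because the dual of a $g_1$ bond is a step $\pm g_2$, and conversely. The mod-two intersection number of this vector with any $u\in\Gamma'$ is $\phi(u)$. The vector therefore lies outside $2\Gamma'$, and it lies in $\ker\phi$ because its intersection number with itself is zero.

Now lift the logical operator to the plane. As in Eq. (7), it has a potential $s:\mathbb Z^2\to\mathbb F_2$ with

$$
x_p=s(p)+s(p-(1,1)),\qquad z_p=s(p-(1,0))+s(p-(0,1)).
$$

The potential is unique up to a constant on each parity class. Write $\epsilon(p)$ for the parity of $p$. Translation by $u\in\Lambda$ preserves the lifted operator, so

$$
s(p+u)+s(p)=\kappa(u)+\chi(u)\epsilon(p)
$$

for some bits $\kappa(u)$ and $\chi(u)$. Applying two translations in either order gives $\chi(u)\epsilon(u')=\chi(u')\epsilon(u)$. Taking $u'$ odd shows that $\chi=0$ or $\chi=\epsilon$ on $\Lambda$.

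If $\chi=0$, then $\kappa$ is a homomorphism. It cannot vanish on $\Lambda_0$, since then $s$ or $s+\epsilon$ would be $\Lambda$-periodic and the operator would be a stabilizer. Its kernel in $\Lambda_0$ is therefore $2\Lambda$. Apply the domain-wall fact to $s$ on the even points, with $g_1=(1,1)$, $g_2=(-1,1)$ and $\Gamma'=\Lambda_0$. Each qubit corresponds to one bond of each direction, so the two bond counts are $N_x$ and $N_z$. The resulting vector is $2v=2\beta(v)g_1+2\alpha(v)g_2$ for an odd $v\in\Lambda$. This is case (a).

If $\chi=\epsilon$, put $f(p)=s(p)+s(p-(0,1))$. Then $f(p+u)=f(p)+\epsilon(u)$ for $u\in\Lambda$, and

$$
f(p)+f(p-(1,0))=x_p+z_p,\qquad f(p)+f(p-(1,1))=x_p+x_{p-(0,1)}.
$$

Apply the same fact with $g_1=(1,0)$, $g_2=(1,1)$ and $\Gamma'=\Lambda$. It gives $v\in\Lambda_0\setminus2\Lambda$ with $N_+\ge|v_2|$ and $2N_x\ge|v_1-v_2|$. Exchanging the roles of the two coordinates gives $v'$. This is case (b).

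*The twelve-qubit code.* Take $\omega=3$ and $\Lambda=4\mathbb Z\times3\mathbb Z$. In case (a), $|v_2-v_1|$ is odd. If it is at least 3, Eq. (19) gives $\mathrm{wt}'\ge9$. If it is 1, both coordinates are nonzero and have the same sign. Then $|v_1+v_2|\ge7$, and Eq. (19) again gives 9.

In case (b), the vectors have the form $(4k,6l)$ with $k$ odd. The weight is at least 9 when $N_x\ge3$, and Eq. (20) covers the remaining values:

- If $N_x=2$, then $N_+\ge|v_1'|\ge4$.
- If $N_x=1$, then $v_2\ne0$, so $N_+\ge6$.
- If $N_x=0$, then $v_1=v_2$ is a nonzero multiple of 12, so $N_+\ge12$.

Hence $d'\ge9$. A column of three physical $X$ operators has weight 9 and commutes with the checks. It is nontrivial because it anticommutes with $Z^{\otimes12}$, which also commutes with the checks. Thus $d'=9$.

*The general family.* Fix $\omega>1$ and set

$$
u_1=(-2,\ 2\omega),\qquad u_2=(\omega^2+2,\ \omega^2),\qquad\Delta=2\omega(\omega+1).
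$$

For a large real number $\lambda$, choose odd integer vectors $\vec L_i=\lambda u_i+O(1)$ for $i=1,2$. Consider a nontrivial logical operator of weight at most $\lambda\Delta$. The vectors in cases (a) and (b) then have length $O(\lambda)$, so their coefficients $(k,l)$ in the basis $\vec L_1,\vec L_2$ are bounded. Each of them thus equals $\lambda(ku_1+lu_2)+O(1)$.

In the following estimates we divide all quantities by $\lambda$ and omit the $O(1/\lambda)$ errors. We have

$$
\alpha=(\omega+1)k-l,\qquad\beta=(\omega-1)k+(\omega^2+1)l,
$$

and we may take $l\ge0$ by changing the sign of the vector.

In case (a), $(k,l)\ne(0,0)$, and there are three possibilities:

- If $l=0$, then $\omega|\alpha|\ge\Delta/2$.
- If $l\ge1$ and $k\ge1$, then $\beta\ge\Delta/2$.
- If $l\ge1$ and $k\le0$, then $\beta-(\omega-1)\alpha=\omega(\omega+1)l-\omega(\omega-1)k\ge\Delta/2$.

Equation (19) gives weight at least $\Delta$ in each.

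In case (b), all coefficients are odd. If $v$ has $k\ge1$, the weight is at least

$$
\omega\alpha(v)+v_2=\omega(\omega+3)k+\omega(\omega-1)l\ge\Delta.
$$

Otherwise $k\le-1$, so $N_x\ge|\alpha(v)|\ge\omega+2$. Let $(k',l')$ be the coefficients of $v'$. If $k'\le l'$, then $N_+\ge v_1'\ge\omega^2$, and the weight is at least $\omega(\omega+2)+\omega^2=\Delta$. If $k'\ge l'+2$, then $N_x\ge\alpha(v')\ge3\omega+2$, and the weight exceeds $\Delta$.

Restoring the scale gives

$$
d'\ge2\omega(\omega+1)\lambda-O(1),\qquad n=2\omega(\omega^2+\omega+2)\lambda^2+O(\lambda).
$$

Choosing $\lambda=D/\Delta+O(1)$ so that $d'\ge D$ yields Eq. (6), which completes the proof of Result 2.
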